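\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{st}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}[section]
\newtheorem{rmks}{Remarks}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\es}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\el}{\mathcal L}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Kinf}{K^{\mathrm{inf}}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\eop}{\hfill$\Box$\par}

\begin{document}

\title{Foliation groupoids and their algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

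This paper contains two theorems about the smooth convolution algebra
$C_c^\infty(G)$ of a Lie groupoid, regarded as an abstract ring. They
address a mismatch in the non-commutative geometry of leaf spaces. The
index of a longitudinal elliptic operator lies in the algebraic
$K$-theory of $C_c^\infty(G)$, which ignores the topology of the algebra,
while the cyclic homology used to detect it is built from completed tensor
products. Crainic and Moerdijk \cite{CM} showed that for foliation
groupoids this cyclic homology is Morita invariant, so that it can be
computed on an \'etale model \cite{BN,Cr}; see \cite{Pe,PPT} for other Lie
groupoids. One wants to know how much of the $K$-theory it detects. In
higher degrees I know of no answer even for the foliation of a closed
manifold by one leaf, whose algebra is the ring $\K$ of smoothing
operators.

The first theorem removes the mismatch. If all orbits of $G$ have positive
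dimension, then the cyclic homology of $C_c^\infty(G)$ with completed
tensor products equals the cyclic homology of the underlying ring, with
tensor products over $\Z$.

The second theorem determines the algebraic $K$-theory in every degree:
cyclic homology is exactly the difference between algebraic and
topological $K$-theory. This holds for the Fr\'echet envelope of the
convolution algebra, and also for $\K\hot A$, where $A$ is any unital
nuclear Fr\'echet algebra. In other words, the algebraic $K$-theory of
these rings is multiplicative $K$-theory in the sense of Karoubi
\cite{Ka}. For example, $K_{2m-1}(\K)=\C^*$ and $K_{2m}(\K)=0$ for all
$m\geq1$. When $G$ is not compact, the passage to the envelope is a real
restriction; see Remark \ref{remarks}(iii).

The second theorem is the smooth form of Karoubi's conjecture. For stable
$C^*$-algebras the conjecture says that algebraic and topological
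$K$-theory agree, and it was proved by Suslin and Wodzicki \cite{SW}. For
algebras stabilized by a Schatten ideal, Corti\~nas and Thom \cite{CT},
following an announcement of Wodzicki \cite{W2}, obtained an exact
sequence of the same shape as ours. Their sequence involves the cyclic
homology of the abstract ring, which they determine only in the lowest
degrees. Their method also requires some root of the ideal to contain the
operator $\mathrm{diag}(1/n)$, which excludes smoothing operators. For
$\K$ and locally multiplicatively convex coefficients, results in degrees
$\le0$ go back to Phillips \cite{Ph} and Tapia \cite{Ta}. The degree zero
case of the first theorem for $\K$ is the fact that a smoothing operator
of trace zero is a sum of commutators \cite{Gu}. I also recall a closely
related conjecture, from lectures of Clausen and Scholze, on the
$K$-theory of nuclear modules over $\C$; I make no claim about it.

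Both proofs are Eilenberg swindles, and both borrow ideas. Working
relative to the ring of finite-valued sequences comes from Corti\~nas
\cite{C3}. Treating the real numbers through their digits recalls the
presentation of $\mathbb R$ as a quotient of $\Z((T))$ by Clausen and
Scholze. Deducing continuity of $K$-theory from its compatibility with
products is in the spirit of Efimov \cite{Ef}. The use of infinitesimal
$K$-theory is that of \cite{CT}.

Section \ref{sec1} fixes notation and lists the known results that are
used. Section \ref{sec2} states the theorems. Section \ref{sec3} shows
that convolution algebras absorb $\K$; it is the only section in which
the proofs involve groupoids. Sections \ref{sec4} and \ref{sec5} prove
the results on cyclic homology and on $K$-theory.

\section{Preliminaries}\label{sec1}

\paragraph{Spaces and algebras:}
A \emph{space} will be a strict inductive limit of a sequence of complex
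nuclear Fr\'echet spaces. We write $\hot$ for the completed inductive
tensor product, which is the projective one for Fr\'echet spaces. An
unadorned $\otimes$ is taken over $\Q$.

Let $\es_d(V)$ be the space of rapidly decreasing functions from $\Z^d$ to
one of the Fr\'echet steps of $V$. Put $\es=\es_1(\C)\cong C^\infty(S^1)$.
Then $\K=\es\hot\es$ is the algebra of rapidly decreasing matrices, and we
put $\K(V)=\K\hot V$. Nuclearity is used through the following standard
fact, the strong nuclearity of the dual of a nuclear Fr\'echet space
\cite[\S21.8]{Ja}.
\begin{itemize}
\item[(N)] Every space $V$ is a directed union of continuously embedded
Hilbert spaces $V_\beta$, each having an orthonormal basis which is
rapidly decreasing in the norm of some larger $V_{\beta'}$. Every bounded
subset of $V$ is bounded in some $V_\beta$. Moreover
$\es_d(V)=\bigcup\es_d(V_\beta)$ and
$\es_d(V\hot W)=\bigcup\es_d(V_\beta\hot W_\gamma)$.
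\end{itemize}
If $V_\beta$ has finite dimension, we continue its basis by zeros.

An \emph{admissible algebra} is a space $A$ with an associative product
$A\hot A\to A$ that has a continuous right $A$-linear section $\sigma$.
Unital algebras are admissible. The section gives a continuous contraction
of the bar complex $(A^{\hot n},b')_{n\geq1}$.

We write $M_\infty$ for finite matrices. Call $A$ \emph{stable} if there
is a ring isomorphism $M_\infty(\K(A))\cong M_2(M_\infty(A))$ which
carries the map induced by the corner embedding $A\to\K(A)$ to the corner
embedding $M_\infty(A)\to M_2(M_\infty(A))$.

\paragraph{Cyclic homology and $K$-theory:}
We write $HH$, $HC$, $HN$, $HP$ for Hochschild, cyclic, negative cyclic
and periodic cyclic homology formed with $\hot$. A superscript ``alg''
denotes the same theories for abstract $\Q$-algebras; for these it makes
no difference to work over $\Z$. The term \emph{$H$-unital} is always
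meant in the abstract sense: the complex $(B^{\otimes n},b')_{n\geq1}$ is
acyclic. If $M_n(B)$ is $H$-unital for some $n\le\infty$, then so is $B$,
because the bar complex of $B$ is a retract of that of $M_n(B)$.

Let $K$ be the non-connective algebraic $K$-theory spectrum, extended to
non-unital algebras by adjoining a unit. Let $\Kinf$ be the fibre of the
Chern character $K\to HN^\alg$. We use the following results.
\begin{enumerate}[(K1)]
\item \cite{W1,SW} Let $B$ be $H$-unital. Then $M_n(B)$ is $H$-unital for
$n\le\infty$, and $B\to M_n(B)$ induces isomorphisms in $K$ and $HH^\alg$.
If $B$ is an ideal of a unital algebra $R$, the inclusion of Hochschild
complexes $C_*(B,B)\to C_*(R,B)$ is a quasi-isomorphism.
\item \cite{Go,C1} For a nilpotent ideal $N$ of a $\Q$-algebra $R$ one has
$K_{n+1}(R,N)\cong HC^\alg_n(R,N)$, naturally. The functor $\Kinf$
vanishes on nilpotent algebras and sends all extensions of $\Q$-algebras
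to fibre sequences. In particular it is invariant under $R\to M_n(R)$ for
every $\Q$-algebra $R$ and $n\le\infty$.
\item \cite[Prop.~2.2.6]{C2} Let $B$ be a subring of a ring containing
elements $u,u'$ with $u'u=1$, $uB\subset B$ and $Bu'\subset B$. Then
$b\mapsto ubu'$ induces the identity under any functor that inverts the
corner embeddings $B\to M_2(B)$ and $M_2(B)\to M_4(B)$.
\item \cite{Ca,KW} The functor $K$ commutes with infinite products of
additive categories.
\item \cite{CuT,CT} Let $E$ be a split exact, $M_2$-invariant functor from
$\C$-algebras to abelian groups, and let $\el^p$ denote the Schatten
ideals. Then $A\mapsto E(\el^2\hot A)$ is invariant under smooth
homotopies of Fr\'echet algebras.
\end{enumerate}

For a Fr\'echet algebra $A$ put $A_p=A\hot C^\infty(\Delta^p)$. Its
\emph{topological $K$-theory} is the realization
\[ K^\tp(A)=|K(\K(A_\bullet))| . \]
This theory is $2$-periodic. For locally multiplicatively convex algebras
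it agrees with that of Phillips, and hence with the $K$-theory of any
$C^*$-completion in which $A$ is closed under holomorphic functional
calculus \cite{CT,C2,Ph}. See \cite{DM} for a recent treatment of theories
of this kind.

\paragraph{Groupoids:}
Lie groupoids are assumed Hausdorff and second countable. The object
manifold is $G_0$, and $s,t$ are the source and target. With a smooth left
Haar system $\mu$, the product on $C_c^\infty(G)$ is
\[ (\phi*\psi)(g)=\int_{t^{-1}(t(g))}\phi(h)\,\psi(h^{-1}g)\,d\mu(h). \]
The orbits of $G$ all have positive dimension exactly when the anchor of
its Lie algebroid vanishes at no point.

We say that $G$ is \emph{of compact type} if $G_0$ is compact and there is
a relatively compact open set $O\subset G$ such that every arrow is a
product of arrows in $O$. Every $s$-connected groupoid over a closed
manifold is of compact type. The \emph{Fr\'echet envelope} $\A(G)$ is then
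the completion of $C_c^\infty(G)$ for all continuous submultiplicative
seminorms. It maps to every Banach algebra completion, such as $C^*_r(G)$.
If $G$ is compact, then $\A(G)=C^\infty(G)$.

\section{Main results}\label{sec2}

We begin with the statement that the choice of a topological tensor
product is immaterial.

\begin{st}\label{cont}
Let $G$ be a Lie groupoid all of whose orbits have positive dimension.
Then the ring $C_c^\infty(G)$ is $H$-unital, and the natural map
\[ HC^\alg_*\bigl(C_c^\infty(G)\bigr)\longrightarrow
   HC_*\bigl(C_c^\infty(G)\bigr) \]
is an isomorphism. The same holds for Hochschild, negative cyclic and
periodic cyclic homology.
\end{st}

For a foliation groupoid, the right hand side is the group computed in
\cite{CM,BN,Cr}. The next theorem applies to the holonomy and monodromy
groupoids of any foliation of a closed manifold with leaves of positive
dimension, whenever these groupoids are Hausdorff.

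\begin{st}\label{comp}
Let $G$ be a Lie groupoid of compact type all of whose orbits have
positive dimension, and put $B=\A(G)$. There is a long exact sequence,
with $n\in\Z$,
\[ \cdots\to K^\tp_{n+1}(B)\to HC_{n-1}(B)\to K_n(B)\to K_n^\tp(B)\to
   HC_{n-2}(B)\to\cdots . \]
The map $K^\tp_n\to HC_{n-2}$ is the Chern character to $HP_n$ followed by
the projection to $HC_{n-2}$.
\end{st}

Both theorems follow by combining a general result about algebras with a
property of groupoids.

\begin{st}\label{general}
Let $A$ be an admissible algebra.
\begin{enumerate}[(i)]
\item The ring $\K(A)$ is $H$-unital, and the trace induces an isomorphism
$HH^\alg_*(\K(A))\cong HH_*(A)$. The same holds for $HC$, $HN$ and $HP$.
\item If $A$ is a Fr\'echet algebra, there is a natural homotopy cartesian
square
\[ \begin{array}{ccc}
K(\K(A))&\longrightarrow&HN(A)\\
\downarrow&&\downarrow\\
K^\tp(A)&\longrightarrow&HP(A),
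\end{array} \]
and therefore a long exact sequence
\[ \cdots\to HC_{n-1}(A)\to K_n(\K(A))\to K_n^\tp(A)\to HC_{n-2}(A)
   \to\cdots . \]
\item If $A$ is stable, then $\K(A)$ can be replaced by $A$ in (i) and
(ii).
\end{enumerate}
\end{st}

\begin{prop}\label{stable}
If all orbits of $G$ have positive dimension, then $C_c^\infty(G)$ is
admissible and stable. If $G$ is moreover of compact type, then $\A(G)$ is
a nuclear Fr\'echet algebra, and it is admissible and stable as well.
\end{prop}

Proposition \ref{stable} is a smooth version of the stability theorem of
Hilsum and Skandalis \cite{HS}. Its admissibility statement strengthens
\cite[Prop.~2]{CM} and is close to results of Francis \cite{Fr} and of
Aretz and Blohmann \cite{AB}.

Here are two complete computations. The second concerns the smooth
irrational rotation algebra $A_\theta$, whose stabilization is the usual
smooth model of the Kronecker foliation.

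\begin{cor}\label{examples}
\begin{enumerate}[(i)]
\item The algebraic $K$-groups of the ring of smoothing operators are
\[ K_n(\K)\cong\begin{cases}
\C^*& n>0 \text{ odd},\\
\Z& n\le0\text{ even},\\
0&\text{otherwise.}
\end{cases} \]
\item For every irrational $\theta$ and every $n\geq3$, one has
$K_n(\K(A_\theta))\cong\C^*\times\C^*$.
\end{enumerate}
\end{cor}

\begin{rmks}\label{remarks}\rm
\mbox{}

(i) The condition on the orbits cannot be dropped. If $G$ is a point, then
$HH_1^\alg(\C)=\Omega^1_{\C/\Q}\neq0$, while $HH_1(\C)=0$. So the passage
to a transversal, which is harmless for continuous cyclic homology, is not
harmless for the invariants of the ring. Theorem \ref{cont} and
\cite[Theorem~2]{CM} show that $HC^\alg$ is nevertheless Morita invariant
among foliation groupoids with leaves of positive dimension.

\medskip
(ii) By Theorem \ref{cont} and \cite{SW}, the ring $C_c^\infty(G)$
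satisfies excision in algebraic $K$-theory. The extensions given by the
pseudodifferential calculus on $G$ therefore have index maps
$K_{n+1}(\text{symbols})\to K_n(C_c^\infty(G))$ in all degrees.

\medskip
(iii) I do not claim Theorem \ref{comp} for $C_c^\infty(G)$ itself when
$G$ is not compact, and it should not be expected. Let $G$ be the product
of $\Z$ with the pair groupoid of the circle, so that
$C_c^\infty(G)=\K[z,z^{-1}]$. The Fredholm determinant of an invertible
matrix $1+x(z)$ over this ring has no zeros on $\C^*$. It has order of
growth zero at $0$ and $\infty$, because
$\log|\det(1+x)|\le C_p\|x\|_p^p$ for every $0<p\le1$. Hence it is a
monomial. So no map from $HC_0=\C[z,z^{-1}]$ to $K_1$ can have the
exponential as its determinant. The Fr\'echet hypothesis is used in Lemmas
\ref{ideals} and \ref{vanish}.
\end{rmks}

\section{Proof of the stability proposition}\label{sec3}

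Write $B=C_c^\infty(G)$. The proof of Proposition \ref{stable} has three
parts.

\paragraph{Admissibility:}
Choose $\theta\in C^\infty(G)$ such that $t$ is proper on its support and
$\theta$ has integral $1$ over each $t$-fibre. Consider the graph
$\{(h,s(h))\}\subset G\times G_0$. Since $s$ is a submersion, the graph
has a tubular neighbourhood on which there is a smooth map $r$ to $G$ with
\[ s(r(h,x))=x,\qquad r(h,s(h))=h. \]
Extend $\theta$ from the graph to a function $\Theta$ supported in this
neighbourhood, in such a way that $t\circ r$ is proper on the support of
$\Theta$. Define
\[ \sigma(\psi)(h,g)=\Theta(h,t(g))\,\psi\bigl(r(h,t(g))\,g\bigr). \]
This is a continuous map $B\to C_c^\infty(G\times G)=B\hot B$. It is right
$B$-linear because the Haar system is left invariant. For composable $h,g$
its value is $\theta(h)\psi(hg)$, so it is a section of the product.

\paragraph{Stability:}
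Let $X,Y$ range over countable direct sums of copies of $\C$ and $\es$,
with their standard bilinear forms. These forms give pairings
$(B\hot X)\times(X\hot B)\to B$. Define a \emph{morphism} $X\to Y$ to be a
pair of continuous module maps
\[ X\hot B\to Y\hot B,\qquad B\hot Y\to B\hot X \]
that are adjoint for the pairings. The left and right actions of morphisms
on $X\hot B\hot X$ commute, because $B\hot B\to B$ is onto. Hence an
isomorphism $X\cong Y$ gives a ring isomorphism
$X\hot B\hot X\cong Y\hot B\hot Y$. Write $X^{(\infty)}$ for a countable
sum of copies of $X$. We claim that $\es$ is a retract of $\C^{(\infty)}$
in this category.

Near any point of $G_0$, choose a section of the Lie algebroid with
non-zero anchor, and a flow box $U\cong(-2,2)\times Z$ for this anchor.
The flows of the corresponding invariant vector fields give
\[ t^{-1}(U)\cong(-2,2)\times t^{-1}(Z),\qquad
   s^{-1}(U)\cong s^{-1}(Z)\times(-2,2). \]
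The first identification commutes with right multiplication, and the
second with left multiplication. Convolution pairs the two interval
variables $\tau$ by integrating against a positive smooth density on $U$.
So an operator in the variable $\tau$ on the first set is right
$B$-linear, and its adjoint is the transposed operator on the second set,
conjugated by this density.

Choose a locally finite family of such boxes $U_j$, and functions
$\lambda_j\in C_c^\infty(U_j)$ supported in $|\tau|<1/4$ with
$\sum\lambda_j^2=1$. Choose $\chi\in C_c^\infty(-1,1)$ with
$\sum_n\chi(\tau+n)^2=1$. Let $E:C^\infty(\mathbb R/\Z)\to
C_c^\infty(-1,1)$ be multiplication by $\chi$. Its transpose satisfies
$E^tE=1$. Let $\Phi:\es\hot C^\infty(\mathbb R/\Z)\to
C^\infty(\mathbb R/\Z)$ be an isomorphism given by a bijection of real
Fourier bases with polynomial distortion, so that $\Phi^t=\Phi^{-1}$.
Regard functions supported in $|\tau|<1/4$ as functions on $\mathbb R/\Z$,
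and put
\[ v_j=E\,\Phi\,\lambda_j:\es\hot B\to B,\qquad
   w_j=\lambda_j\,\Phi^{-1}E^t:B\to\es\hot B . \]
These operators have adjoints of the same form, and $w_jv_j=\lambda_j^2$.
Thus $v=(v_j)$ and $w=\sum w_j$ are morphisms between $\es$ and
$\C^{(\infty)}$ with $wv=1$. This proves the claim.

The Eilenberg swindle now gives
$\es^{(\infty)}\oplus\C^{(\infty)}\cong\C^{(\infty)}$. Since
$\es\cong\C\oplus\es$, it follows that $\es^{(\infty)}\cong\C^{(\infty)}$.
Apply this to the second summand of
$\es^{(\infty)}\cong\C^{(\infty)}\oplus\es^{(\infty)}$. The result is an
isomorphism $M_\infty(\K(B))\cong M_2(M_\infty(B))$ which is compatible
with the corner embeddings.

\paragraph{The envelope:}
Suppose that $G$ is of compact type. Let $V$ be the space of smooth
functions supported in a compact set that contains $O$, and is so large
that $\sigma(B)\subset V\hot B$. The product of $n$ composable arrows is a
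submersion, so the image of $V^{\hot n}\to B$ contains $C_c^\infty(O^n)$.
Therefore $\bigoplus_{n\geq1}V^{\hot n}\to B$ is onto. It is open, by the
open mapping theorem for $LF$-spaces.

It follows that $\A(G)$ is a quotient of the completion of the tensor
algebra for the seminorms $\sum_nk^n\,q_k^{\otimes n}(x_n)$, where
$q_1\le q_2\le\cdots$ define the topology of $V$. This completion is a
Fr\'echet space. It is nuclear, because the $n$-th tensor power of a map
of nuclear norm $C$ has nuclear norm at most $C^n$, and this growth is
absorbed by increasing $k$.

Let $p$ be a continuous submultiplicative seminorm on $B$, let $q$ be a
continuous seminorm on $V$, and put $p'=(q\otimes p)\circ\sigma$. Then
$p'(bb')\le p'(b)p(b')$, so $\max(p,p')$ is submultiplicative. Hence
$\sigma$ extends to a continuous map $\A(G)\to V\hot\A(G)$, and $\A(G)$ is
admissible.

Finally, each right linear operator $F=v_j$ or $w_j$ can be written as
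$1\otimes\sigma$, followed by $F\otimes1$, followed by the product. In
this formula $F$ is applied only to $V$ or to $\es\hot V$, so $F$ extends
continuously to the envelope. The adjoints extend by the symmetric
argument. The proof of stability therefore applies to $\A(G)$. \eop

\section{Proof of the continuity theorem}\label{sec4}

In this section we prove parts (i) and (iii) of Theorem \ref{general}, and
with them Theorem \ref{cont}. We let matrices act on a lattice of infinite
rank, so that a spare coordinate is always available for forming an
infinite sum.

Put $\Lambda=\bigcup_d\Z^d$. Let $\B$ be the ring of bounded functions
$\Lambda\to\C$. Let $\cP\subset\B$ consist of the functions that take
finitely many values, all in $\Q(i)$. Put $\cC=\cP\rtimes\Lambda$, and
\[ \es_\infty(V)=\bigcup_d\es_d(V),\qquad
   \K_\infty(V)=\bigcup_d\es_{2d}(V). \]
The elements of $\K_\infty(V)$ are viewed as matrices on
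$\Z^d\times\Z^d$. Thus $\es_\infty(V)$ is a left or right $\cC$-module,
and $\K_\infty(V)$ is a $\cC$-bimodule. Enumerating the sets
$\Z^{d+1}\setminus\Z^d$ with polynomial distortion gives
$\K_\infty(A)\cong M_\infty(\K(A))$.

The ring $\cP$ is a directed union of separable $\Q$-algebras. So all
$\cP$-modules are flat, and
\begin{equation}\label{tor}
\Tor^\cC_*(M,N)=H_*(\Lambda;M\otimes_\cP N),\qquad
H_*(\cC,M)=H_*(\Lambda;M/[\cP,M]),
\end{equation}
where $H_*(\cC,M)$ is Hochschild homology with coefficients in a bimodule.

Each $\Lambda$-module $N$ below is a direct limit of $\Z^d$-modules $N_d$,
so that $H_*(\Lambda;N)=\varinjlim H_*(\Z^d;N_d)$. We write points of
$\Z^{d+1}$ as $(x,l)$, and call $\Z^d\times\{l\}$ the \emph{$l$-th floor}.
Let $T$ be the translation $l\mapsto l+1$. It acts trivially on the
homology of $\Z^{d+1}$, which gives the following principle.
\begin{itemize}
\item[(S)] If $\Sigma:N_d\to N_{d+1}$ is additive and $\Z^d$-equivariant,
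then $(1-T)\Sigma$ induces the zero map
$H_*(\Z^d;N_d)\to H_*(\Z^{d+1};N_{d+1})$.
\end{itemize}

\begin{lem}\label{sum}
Summation induces $H_0(\Lambda;\es_\infty(V))\cong V$, and the higher
homology groups vanish.
\end{lem}

\paragraph{Proof:}
The map $1-T$ is injective on $\es_1(V)$, and its image is the kernel of
the summation map to $V$. Apply this in each coordinate. \eop

\begin{lem}\label{trace}
The trace induces $H_0(\cC,\K_\infty(V))\cong V$, and the higher groups
vanish.
\end{lem}

\paragraph{Proof:}
Put $M=\K_\infty(V)$. Restriction to the diagonal maps $M/[\cP,M]$ onto
$\es_\infty(V)$. Its kernel $N$ consists of the matrices with zero
diagonal, modulo commutators with $\cP$. By (\ref{tor}) and Lemma
\ref{sum}, it suffices to show that $H_*(\Lambda;N)=0$.

List the non-zero elements $u_0,u_1,\dots$ of $\Z^d$ in order of length.
Let $m$ be a matrix on $\Z^d$ with zero diagonal. Define $\Sigma m$ to be
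block diagonal with respect to the floors. Its block on floor $l\geq0$
consists of the entries $m(x,y)$ with $x-y\in\{u_j:j\geq l\}$, and its
other blocks are zero. This matrix is rapidly decreasing, since $|u_l|$
grows like a power of $l$. The map $\Sigma$ is $\Z^d$-equivariant and
preserves commutators with $\cP$.

The matrix $(1-T)\Sigma m$ equals $m$ on floor $0$. On floor $l\geq1$ it
has non-zero entries only where $x-y=u_{l-1}$. The support of this second
part is a graph consisting of disjoint lines, so its vertices can be
coloured with two colours. If $e\in\cP$ is the characteristic function of
one colour, this part has the form $em'(1-e)+(1-e)m'e$, and so lies in
$[\cP,M]$. Hence $(1-T)\Sigma$ is the natural map $N_d\to N_{d+1}$, and
(S) applies. \eop

\medskip
The next lemma is where completed tensor products over $\C$ arise from
algebraic ones over $\Q$.

\begin{lem}\label{tensor}
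The map $v\otimes w\mapsto\sum_xv(x)\otimes w(x)$ is a quasi-isomorphism
\[ \es_\infty(V)\otimes^L_\cC\es_\infty(W)\longrightarrow V\hot W. \]
\end{lem}

\paragraph{Proof:}
By (\ref{tor}) and Lemma \ref{sum}, it is enough to show that both maps in
\begin{equation}\label{two}
\es_\infty(V)\otimes_\cP\es_\infty(W)\longrightarrow
\es_\infty(V)\otimes_\B\es_\infty(W)\stackrel{\pi}{\longrightarrow}
\es_\infty(V\hot W)
\end{equation}
induce isomorphisms on $H_*(\Lambda;-)$. Here $\pi$ is the pointwise
tensor product.

\medskip\noindent\emph{The first map.}
Every finitely generated ideal of $\B$ is principal. If $fv=0$ with
$f\in\B$, then $v=ev$, where $e$ is the characteristic function of the
zero set of $f$. These two facts show that $\es_\infty(V)$ is flat over
$\B$. The middle term of (\ref{two}) is therefore resolved by the
normalized bar complex
\[ X^n=\es_\infty(V)\otimes_\cP(\B/\cP)^{\otimes_\cP n}
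   \otimes_\cP\es_\infty(W),\qquad n\geq0 . \]
The module $X^0$ is the left term of (\ref{two}). So we must prove that
$H_*(\Lambda;X^n)=0$ for $n\geq1$.

A bounded function with values in $\Z[i]$ takes finitely many values.
Hence
\[ \B/\cP=\Q\otimes\mathrm{Map}(\Lambda,\C/\Z[i]), \]
and no growth condition appears on the right. For functions on $\Z^d$,
define functions on $\Z^{d+1}$ that vanish for $l<0$ and are given for
$l\geq0$ by
\[ (\alpha v)(x,l)=2^{-l}v(x),\qquad (\beta f)(x,l)=4^lf(x),\qquad
   (\gamma f)(x,l)=f(x). \]
The map $\alpha$ preserves rapid decay, and $\beta$ is well defined on
$\B/\cP$. All three maps are semilinear over $\cP$ with respect to
$\gamma$. So
\[ \Sigma(v\otimes f_1\otimes\cdots\otimes f_n\otimes w)=
\alpha v\otimes\beta f_1\otimes\gamma f_2\otimes\cdots\otimes\gamma f_n
\otimes\alpha w \]
defines a $\Z^d$-equivariant map $X^n_d\to X^n_{d+1}$, where $X^n_d$ is
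the part of $X^n$ supported in $\Z^d$. If $e$ is the characteristic
function of $\{l\geq1\}$, then
\[ T\alpha=2e\alpha,\qquad 4T\beta=e\beta,\qquad T\gamma=e\gamma . \]
It follows that $T\Sigma=e\Sigma$. Thus $(1-T)\Sigma$ is the inclusion of
floor $0$, and (S) applies.

\medskip\noindent\emph{The second map.}
We first extend the notation for elementary tensors. Let $f$ and $g$ be
functions on $\Z^{d+1}$ with values in Hilbert subspaces of $V$ and $W$,
such that $\|f\|\,\|g\|$ is rapidly decreasing. There is a positive
function $\rho$ for which both $\rho f$ and $g/\rho$ are rapidly
decreasing. Put
\[ f\boxtimes g=\rho f\otimes_\B(g/\rho). \]
This does not depend on $\rho$: given another choice $\rho'$, cut the
lattice into the two sets on which $\rho/\rho'$ or its inverse is at most
$1$, and move that bounded factor across the tensor sign. It follows that
$\boxtimes$ is $\B$-bilinear.

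By (N), the source and target of $\pi$ are the direct limits over
$(d,\beta)$ of
\[ E_{d,\beta}=\es_d(V_\beta)\otimes_\B\es_d(W),\qquad
   F_{d,\beta}=\bigcup_\gamma\es_d(V_\beta\hot W_\gamma). \]
Let $e_0,e_1,\dots$ be an orthonormal basis of $V_\beta$ that is rapidly
decreasing in $V_{\beta'}$. Expand $v\in\es_d(V_\beta)$ as $\sum v_je_j$,
and $z\in F_{d,\beta}$ as $\sum e_j\otimes z_j$. Define $\Z^d$-equivariant
maps from stage $(d,\beta)$ to stage $(d+1,\beta')$, supported on the
floors $l\geq0$, by
\begin{align*}
\nu&:F\to E,& \nu(z)&=e_l\boxtimes z_l(x),\\
\Sigma&:E\to E,& \Sigma(v\otimes w)&=
   \Bigl(\sum_{j>l}v_j(x)e_j\Bigr)\boxtimes w(x),\\
\Sigma'&:F\to F,& \Sigma'(z)&=\sum_{j>l}e_j\otimes z_j(x).
\end{align*}
The right hand sides are to be read as functions of $(x,l)$. They decay
rapidly in $l$ because the $e_j$ do so in $V_{\beta'}$. Write $\iota$ for
the transition maps of the two direct systems. Comparing consecutive
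floors gives
\[ (1-T)\Sigma=\iota-\nu\pi,\qquad (1-T)\Sigma'=\iota-\pi\nu . \]
By (S), the map $\pi$ induces an isomorphism on homology in the direct
limit. \eop

\paragraph{Proof of Theorem \ref{general}(i):}
Put $B=\K_\infty(A)$, and let $R=\cC\oplus B$, with $B$ as an ideal. Apply
Lemma \ref{tensor} to the spaces $\es_d(V)$ and $\es_d(W)$ and pass to the
limit over $d$. This shows that the matrix product is a quasi-isomorphism
of $\cC$-bimodules
$\K_\infty(V)\otimes^L_\cC\K_\infty(W)\to\K_\infty(V\hot W)$. By
induction,
\begin{equation}\label{powers}
B\otimes^L_\cC\cdots\otimes^L_\cC B\simeq\K_\infty(A^{\hot m})
\qquad(m\text{ factors}).
\end{equation}

We first show that $B$ is $H$-unital. Filter the bar complex
$\cC\otimes R^{\otimes n}\otimes B$, which computes $\cC\otimes^L_RB$, by
the number of tensor factors in $B$. The $m$-th graded piece computes the
left side of (\ref{powers}), shifted by $m-1$. The first page of the
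spectral sequence is therefore $\K_\infty(-)$ applied to the complex
$(A^{\hot m},b')$. This is acyclic because $A$ is admissible. Hence
$\cC\otimes^L_RB=0$. It follows that $M\otimes^L_RB=0$ for every right
$R$-module $M$ annihilated by $B$.

Let $B^+=\Q\oplus B\subset R$. Right multiplication on $R$ by an element
of $B$ factors through the free left module $B^+$. So it vanishes on
$\Tor_n^{B^+}(\Q,R)$ for $n\geq1$, and it also vanishes on
$\Tor_0^{B^+}(\Q,R)=R/B$. Therefore
\[ \Q\otimes^L_{B^+}B=(\Q\otimes^L_{B^+}R)\otimes^L_RB=0 . \]
The left side is computed by the bar complex of $B$. So $B$ is $H$-unital,
and then so is $\K(A)$.

By (K1), the Hochschild homology of $B$ is now computed by
$C_n(R,B)=B\otimes R^{\otimes n}$. The elements of $R$ are matrices over
$A\oplus\C$. Hence the usual trace
\[ r^0\otimes\cdots\otimes r^n\longmapsto\sum_{x_0,\dots,x_n}
   r^0_{x_0x_1}\otimes r^1_{x_1x_2}\otimes\cdots\otimes r^n_{x_nx_0} \]
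is a chain map from $C_*(R,B)$ to the normalized Hochschild complex of
$A\oplus\C$ with coefficients in $A$. That complex is
$(A^{\hot(n+1)},b)$, and tensors having a factor in $\cC$ are sent to
zero.

Filter the source by the number $m$ of factors among $r^1,\dots,r^n$ that
lie in $B$, and filter the target by degree. The $m$-th graded piece of
the source computes, with a shift by $m$, the Hochschild homology of $\cC$
with coefficients in the derived $(m+1)$-st tensor power of $B$ over
$\cC$. By (\ref{powers}) and Lemma \ref{trace}, the trace maps it
quasi-isomorphically to $A^{\hot(m+1)}$. So the trace is a
quasi-isomorphism.

Since $B\cong M_\infty(\K(A))$, (K1) gives
$HH^\alg_*(\K(A))\cong HH_*(A)$. The trace commutes with the cyclic
operators, and the bar complexes on both sides are acyclic. Hence it also
induces isomorphisms in $HC$, $HN$ and $HP$. \eop

\paragraph{Proof of Theorem \ref{general}(iii):}
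If $A$ is stable, then $M_2(M_\infty(A))\cong M_\infty(\K(A))$ is
$H$-unital, and hence so is $A$. By (K1) and the definition of stability,
the corner embedding $A\to\K(A)$ induces isomorphisms in $K$ and
$HH^\alg$. Its composite with the trace is the natural map
$HH^\alg_*(A)\to HH_*(A)$. \eop

\section{Proof of the comparison theorem}\label{sec5}

It remains to prove Theorem \ref{general}(ii). The main step is to show
that $\Kinf$ does not distinguish $\K(A)$ from $\el^2\hot A$. These two
algebras are separated by an infinite tower of nilpotent extensions, and
(K2) handles only finitely many of them. The following lemma will allow us
to treat all of them at once.

\begin{lem}\label{products}
For any sequence of $\Q$-algebras $R_l$, the projections induce an
isomorphism
\[ \Kinf_*\Bigl(\prod_lM_\infty(R_l)\Bigr)\cong\prod_l\Kinf_*(R_l). \]
\end{lem}

\paragraph{Proof:}
By adjoining units and using excision (K2), we may assume that the $R_l$
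are unital. Then $\prod M_\infty(R_l)$ has local units. Its $K$-theory is
that of the product of the categories of finitely generated free
$R_l$-modules. So the assertion holds with $K$ in place of $\Kinf$, by
(K4).

For a $\Q$-algebra $R$ with local units, $HH^\alg_n(R)$ is the part of
degree one in $\epsilon$ of $HC_n^\alg(R[\epsilon])$, where
$\epsilon^2=0$. By (K2), it is thus a natural direct summand of
$K_{n+1}(R[\epsilon])$. Since
$(\prod M_\infty(R_l))[\epsilon]=\prod M_\infty(R_l[\epsilon])$, the
assertion for $HH^\alg$ follows from the one for $K$. A quasi-isomorphism
of mixed complexes induces an isomorphism in $HN$, and $HN$ commutes with
products of mixed complexes. So the assertion holds for $HN^\alg$, and
hence for the fibre $\Kinf$. \eop

\medskip
From now on $A$ is an admissible Fr\'echet algebra. Choose increasing
seminorms on $A$ with $\|ab\|_k\le\|a\|_{k+1}\|b\|_{k+1}$. For a separable
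Hilbert space $H$ of infinite dimension, put $I=I(H)=\el^1(H)\hot A$. For
$x\in I$ and $0<p\le1$, define
\[ \|x\|_{p,k}^p=\inf\sum_j\|a_j\|_k^p . \]
The infimum is over all series $\sum\theta_j\otimes a_j$, with $\theta_j$
contractions of rank one, that converge to $x$ in the $k$-th projective
seminorm. For $p=1$ we recover that seminorm. The function
$\|\cdot\|^p_{p,k}$ is subadditive, and
$\|xy\|_{p,k}\le\|x\|_{p,k+1}\|y\|_{p,k+1}$. Put
\[ I_p=\{x\in I:\|x\|_{p,k}<\infty\text{ for all }k\},\qquad
   J=\bigcap_pI_p . \]
For $H=\ell^2(\mathbb N)$ we have $\K(A)\subset J$.

\begin{lem}\label{ideals}
\begin{enumerate}[(i)]
\item Each $I_p$ is an ideal of $I$, and $I/I_p$ is nilpotent. Also, $I$
is an ideal of $\el^2\hot A$ with nilpotent quotient.
\item The inclusion $\K(A)\to J$ induces an isomorphism on $\Kinf_*$.
\end{enumerate}
\end{lem}

\paragraph{Proof:}
(i) By (N), every element of $I$ can be written as $\sum T_j\otimes b_j$,
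with $T_j$ bounded in $\el^1$ and $b_j$ rapidly decreasing. Multiplying
such series shows that $I_p$ is an ideal. By H\"older's inequality for
Schatten norms, it also shows that $I^m\subset I_{1/m}$. The map
$I\to\el^2\hot A$ is injective because $A$ is nuclear. Its image is an
ideal that contains all products.

(ii) By a \emph{flag} we mean an increasing sequence of subspaces
$F_n\subset\ell^2(\mathbb N)$ such that $F_n$ contains the first $n$
standard basis vectors and $\dim F_n$ is bounded by a polynomial in $n$.
Let $P_n$ be the orthogonal projection onto $F_n$. Let $J_F$ consist of
the $x\in I$ for which $\|x-P_nxP_n\|_{1,k}$ is rapidly decreasing in $n$,
for every $k$. In an orthonormal basis adapted to the flag, $J_F$ is
exactly $\K(A)$. In particular $J_F\subset J$. The flags form a directed
set, and $F\subset F'$ implies $J_F\subset J_{F'}$.

We check that every $x\in J$ lies in some $J_F$. For each $m$, choose a
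series for $x$ which shows that $\|x\|_{1/m,m}<\infty$, with its terms in
decreasing order. The remainder after $n$ terms is $O(n^{1-m})$ in the
$m$-th seminorm. Let $F_n$ be spanned by the first $n$ standard basis
vectors, together with the ranges of $\theta_j$ and $\theta_j^*$ for the
first $n$ terms of the first $n$ series. Then $\dim F_n\le2n^2+n$, and
$x\in J_F$.

In adapted bases, an inclusion $J_F\subset J_{F'}$ becomes the map
$x\mapsto uxu^*$ on $\K(A)$. Here $u$ is a unitary matrix whose $i$-th
column is supported in the first $\dim F'_i$ rows. Thus
$u\K(A)\subset\K(A)$ and $\K(A)u^*\subset\K(A)$. The ring $\K(A)$ is
$H$-unital by Theorem \ref{general}(i). So by (K1) and (K3), this map
induces the identity on $K_*$ and on $HH_*^\alg$. Both functors commute
with directed unions. Hence $\K(A)\to J$ induces isomorphisms on them,
therefore on $HN^\alg_*$, and therefore on $\Kinf_*$. \eop

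\begin{lem}\label{vanish}
$\Kinf_*(I/J)=0$.
\end{lem}

\paragraph{Proof:}
Put $R_l=I_{1/l}/J$ for $l\geq1$, and $\Pi=\prod_lM_\infty(R_l)$. Let $H'$
be the Hilbert sum of copies of $H\otimes\ell^2$ indexed by $l\geq1$. We
construct a ring homomorphism
\[ \Sigma:\Pi\longrightarrow I(H')/J(H'). \]
Call a sequence of elements $x_l\in M_\infty(I_{1/l})$ \emph{small} if
\[ \sum_{l\geq1/p}\|x_l\|^p_{p,k}<\infty\qquad
   \text{for all $p$ and $k$}. \]
The small sequences form a ring, and this ring maps onto $\Pi$. Indeed,
given $x_l$, we may subtract a partial sum of a series representing it.
Such a partial sum lies in $M_\infty(J)$, and we can arrange that the
remainder satisfies $\|x_l\|_{1/l,l}^{1/l}<2^{-l}$. The same bound then
holds for $\|x_l\|_{p,k}^p$ whenever $p\geq1/l$ and $k\le l$.

For a small sequence, the block sum $\bigoplus x_l$ converges in $I(H')$;
this is the case $p=1$ of the definition. If all the $x_l$ lie in
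$M_\infty(J)$, then
\[ \Bigl\|\bigoplus x_l\Bigr\|^p_{p,k}\le\sum_l\|x_l\|^p_{p,k}<\infty \]
for all $p$ and $k$, so the block sum lies in $J(H')$. The block sum
therefore descends to the required homomorphism $\Sigma$.

Let $T:\Pi\to\Pi$ be the shift $(x_1,x_2,\dots)\mapsto(x_2,x_3,\dots)$,
defined using the inclusions $R_{l+1}\subset R_l$. Let
$j:M_\infty(R_1)\to I(H')/J(H')$ be the inclusion of the first block. It
induces an isomorphism on $\Kinf_*$, because its restriction to $R_1$ is
isomorphic to the corner embedding $R_1\to M_2(R_1)$. Now $\Sigma$ is the
orthogonal sum of $j\circ\mathrm{pr}_1$ and of $\Sigma T$ conjugated by
the shift isometry of $H'$. By (K2) and (K3),
\begin{equation}\label{swindle}
\Sigma_*=j_*(\mathrm{pr}_1)_*+\Sigma_*T_*\qquad\text{on }\Kinf_*(\Pi).
\end{equation}

Each $R_{l+1}$ is an ideal of $R_l$ with nilpotent quotient. So the maps
$\Kinf_*(R_{l+1})\to\Kinf_*(R_l)$ are isomorphisms. By Lemma
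\ref{products}, every $y\in\Kinf_*(R_1)$ is then the first component of a
$T_*$-invariant element of $\Kinf_*(\Pi)$. Equation (\ref{swindle}) gives
$j_*y=0$, and hence $y=0$. \eop

\paragraph{Proof of Theorem \ref{general}(ii):}
By (K2) and Lemmas \ref{ideals} and \ref{vanish}, each of the maps
\[ \K(A)\longrightarrow J\longrightarrow I\longrightarrow\el^2\hot A \]
induces an isomorphism on $\Kinf_*$. The composite is natural in $A$. The
algebras $A_p=A\hot C^\infty(\Delta^p)$ are admissible, and they are
smoothly homotopy equivalent to $A$. By (K5) with $E=\Kinf_n$, the
simplicial spectrum $\Kinf(\K(A_\bullet))$ is therefore homotopically
constant.

By part (i), we may identify $HN^\alg(\K(A_p))$ with $HN(A_p)$. So the two
rows of the square
\[ \begin{array}{ccc}
K(\K(A))&\longrightarrow&HN(A)\\
\downarrow&&\downarrow\\
|K(\K(A_\bullet))|&\longrightarrow&|HN(A_\bullet)|
\end{array} \]
have the same fibre, and the square is homotopy cartesian. Its lower left
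corner is $K^\tp(A)$.

To identify the lower right corner, use the fibre sequence
$HN\to HP\to HC[2]$. Periodic cyclic homology is invariant under smooth
homotopies \cite{Co}, so $|HP(A_\bullet)|\simeq HP(A)$. On the other hand,
each $A_\bullet^{\hot n}$ is a module over the simplicial ring
$C^\infty(\Delta^\bullet)$. This ring has $\pi_0=0$, so the module is
contractible. The cyclic complex is built from these modules and is
bounded below; hence $|HC(A_\bullet)|\simeq0$. It follows that
$|HN(A_\bullet)|\simeq HP(A)$.

This gives the square in the statement. The fibre of its right vertical
map is $HC(A)[1]$, which gives the long exact sequence. \eop

\medskip
The map $K^\tp\to HP$ constructed above is defined and natural on all
Fr\'echet algebras, and on $K_0$ it is the usual Chern character. It is a
map between theories that satisfy excision and smooth homotopy invariance,
so it commutes with suspension. It is therefore the usual Chern character
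in every degree $n\geq0$, up to the customary powers of $2\pi i$. Together
with Proposition \ref{stable}, this completes the proof of Theorem
\ref{comp}.

\paragraph{Proof of Corollary \ref{examples}:}
For $n\le0$ the exact sequence gives $K_n(\K(A))\cong K_n^\tp(A)$.

Now suppose that $HH_j(A)=0$ for $j>d$. By Connes' exact sequence, the map
$HP_j(A)\to HC_j(A)$ is bijective for $j\geq d$ and injective for
$j\geq d-1$. Suppose also that $K^\tp_*(A)$ is torsion free and that the
Chern character $K_*^\tp(A)\otimes_\Z\C\to HP_*(A)$ is bijective. Then for
$n>d$ the exact sequence reduces to
\[ K_n(\K(A))\cong K^\tp_{n+1}(A)\otimes_\Z\C/\Z . \]
These hypotheses hold for $A=\C$ with $d=0$. They hold for $A=A_\theta$
with $d=2$, and both topological $K$-groups of $A_\theta$ are $\Z^2$
\cite{Co}. \eop

\begin{rmk}\rm
In the lowest degrees the theorems have a concrete form. Theorem
\ref{cont} says that, for any $F\in C_c^\infty(G\times G)$, the image of
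$F$ under the completed commutator map is a \emph{finite} sum of
commutators in $C_c^\infty(G)$. For $B=\A(G)$, Theorem \ref{comp} gives
$K_n(B)\cong K_n^\tp(B)$ for $n\le0$, and an exact sequence
\[ K_3^\tp(B)\to HC_1(B)\to K_2(B)\to K_2^\tp(B)\to B/[B,B]\to K_1(B)\to
   K_1^\tp(B)\to0 . \]
In every degree, the Chern character to $HN_n(B)$ is injective on the
image of $HC_{n-1}(B)\to K_n(B)$ up to the ambiguity already present in
topological $K$-theory: by the cartesian square, a class in $K_n(B)$ that
vanishes in both $K_n^\tp(B)$ and $HN_n(B)$ comes from the cokernel of
$K^\tp_{n+1}(B)\oplus HN_{n+1}(B)\to HP_{n+1}(B)$.
\end{rmk}

\end{document}
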